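\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\theorembodyfont{\rm}
\newtheorem{ex}{Example}
\def\qed{{\hfill $\square$}\medskip}
\def\iM{\mathcal M}
\def\iN{\mathcal N}
\def\iH{\mathcal H}
\def\iK{\mathcal K}
\def\iS{\mathcal S}
\def\vfi{\varphi}
\def\bbbc{{\mathbb C}}
\def\im{{\mathrm i}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\ \vskip 1cm
\centerline{\LARGE An elementary proof of the}
\medskip
\centerline{\LARGE quantum factorization theorem}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip\bigskip

\begin{quote}
The factorization theorem of Jen\v cov\'a and Petz describes the
sufficiency of a modular invariant subalgebra by a product formula for
densities. This paper gives a short direct proof, valid in infinite
dimension and for families containing non-faithful states. A bounded
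likelihood ratio is written down as an integral, and completing a square
shows that it lies in every sufficient subalgebra. The factor common to
all the states is obtained by normalizing the diagonal blocks of a single
density. Radon--Nikodym cocycles, entropy inequalities, Tomita--Takesaki
theory and the mean ergodic theorem are not used.
\end{quote}

\begin{quote}
MSC: 46L53, 81R15, 62B05.
\end{quote}

\begin{quote}
{\it Key words: Quantum statistics, sufficient subalgebra, factorization
theorem, likelihood ratio, conditional expectation}
\end{quote}
\bigskip

\section{Introduction and preliminaries}

Suppose that the state of a quantum system is known to belong to a given
family, and that only the observables of a subalgebra are accessible. The
subalgebra is sufficient when this restriction costs no information about
the state. In classical statistics one recognizes sufficiency from the
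densities. They split as $g_\theta(T(x))r(x)$, where the factor containing
the parameter depends on the data only through the statistic $T$.
Jen\v cov\'a and Petz found a non-commutative version of this criterion.
It is the main result of \cite{JP} (Section 4 there) and appears as
Theorem \ref{T:main} below. Our purpose is to simplify its proof.

The argument of \cite{JP} rests on Petz's characterization of sufficiency
by Connes' cocycles \cite{petz1986,petz1988}. This in turn comes from the
case of equality in the monotonicity of the transition probability, with
relative modular operators and operator convexity as the tools. A shorter
way into the subject is ergodic theory. It was used for matrices in
\cite{HJPW}, and for von Neumann algebras by {\L}uczak \cite{Luc},
Kuramochi \cite{Kur}, and Jen\v cov\'a and van Luijk \cite{JvL}. The mean
ergodic theorem for von Neumann algebras \cite{KN} gives a conditional
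expectation onto the minimal sufficient subalgebra. From there one can
reach the factorization by Takesaki's theorem \cite{Tak72}, which provides
an expectation onto the given subalgebra, and by Tomiyama's results
\cite{Tom} on the range of such an expectation.

The present proof needs none of these theorems, and it imitates the
classical one. For probability measures $P$ and $Q$, the bounded function
$h=dQ/d(P+Q)$ is measurable with respect to any sufficient
$\sigma$-algebra, and if $h>0$, then $P+Q=h^{-1}Q$. Section 2 contains the
quantum form of these two statements. In Section 3 we split the density of
the dominating state and deduce the theorem. The remainder of this section
fixes the terminology and lists the facts taken for granted.

A {\bf coarse-graining} is a normal unital 2-positive map $\alpha$ between
von Neumann algebras. It satisfies the {\bf Schwarz inequality}, which we
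need only for self-adjoint elements:
\begin{equation}\label{E:schwarz}
\alpha(a)^2\le \alpha(a^2)\qquad (a=a^*).
\end{equation}
A {\bf statistical experiment} $(\iM,\iS)$ consists of a von Neumann
algebra $\iM$ and a family $\iS=\{\vfi_\theta:\theta\in\Theta\}$ of normal
states. A von Neumann subalgebra $\iM_0\subset\iM$, always containing the
unit $I$, is {\bf sufficient} for $\iS$ if
$\vfi_\theta\circ\alpha=\vfi_\theta$ for some coarse-graining
$\alpha:\iM\to\iM_0$ and all $\theta$. Following \cite{JP}, we say that
$\iS$ is {\bf dominated} by a faithful normal state $\omega$ when $\omega$
is a countable convex combination of members of the family,
\begin{equation}\label{E:dom}
\omega=\sum_m\lambda_m\vfi_{\theta_m}.
\end{equation}

A von Neumann algebra is {\bf atomic} if $I$ is a sum of minimal
projections. Such an algebra is a direct sum of type I factors. If it acts
on $\iH$, then $\iH=\bigoplus_n\iH_n^L\otimes\iH_n^R$ in such a way that
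the algebra is $\bigoplus_nB(\iH_n^L)\otimes I$ and its commutant is
$\bigoplus_nI\otimes B(\iH_n^R)$. We use this textbook fact, and also the
fact that a weakly closed two-sided ideal of a von Neumann algebra is
generated by a central projection, see \cite{Tak}. The {\bf canonical
trace} of an atomic algebra has the value $1$ at each of its minimal
projections. The {\bf density} of a normal state is taken with respect to
the canonical trace of the algebra on which the state is defined.

In \cite{JP} the faithful normal state $\omega$ is assumed to have finite
von Neumann entropy. This forces $\iM$ to be atomic (Theorem 6.10 in
\cite{OP}), which is how the densities in the statement of the theorem are
given a meaning there. We have no other use for the entropy, so we assume
only that $\iM$ is atomic. Thus, throughout the paper,
$$
\iM=\bigoplus_kB(\iH_k)\quad\mbox{acts on}\quad\iH=\bigoplus_k\iH_k ,
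$$
$c_k$ is the projection onto $\iH_k$, and the canonical trace of $\iM$ is
the usual trace $\Tr$. We fix a faithful normal state $\omega$ on $\iM$.
Its density $D\in\iM$ is an injective positive trace class operator, and
its {\bf modular group} is $\sigma_t^\omega(a)=D^{\im t}aD^{-\im t}$.

\section{Sufficient subalgebras}

The first lemma provides the likelihood ratio. Formula (\ref{E:inverse})
takes the place of division by $h$.

\begin{lemma}\label{L:ratio}
Let $\vfi$ be a normal state on $\iM$ and let $\psi=\vfi+\omega$. There is
an injective operator $h\in\iM$, $0\le h\le I$, such that for all
$a\in\iM$
\begin{equation}\label{E:ratio}
\psi(ha+ah)=2\omega(a)
\end{equation}
and
\begin{equation}\label{E:inverse}
\psi(a)=2\int_0^\infty\omega\big(e^{-th}ae^{-th}\big)\,dt .
\end{equation}
\end{lemma}

{\it Proof.} Let $G$ be the density of $\psi$. Since $D\le G$, we have
$$
0\le h_T:=2\int_0^Te^{-tG}De^{-tG}\,dt\le 2\int_0^TGe^{-2tG}\,dt\le I .
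$$
Hence $h_T$ increases strongly to some $h\in\iM$ as $T\to\infty$. The
integrand is injective and positive, so $h$ is injective. Integrating the
derivative of $e^{-tG}De^{-tG}$ we get
$$
Gh_T+h_TG=2D-2e^{-TG}De^{-TG}.
$$
As $G$ is injective, $e^{-TG}\to0$ strongly. Therefore $Gh+hG=2D$, which
is (\ref{E:ratio}).

By (\ref{E:ratio}), the function $t\mapsto\psi(e^{-th}ae^{-th})$ has the
derivative $-2\omega(e^{-th}ae^{-th})$. The function tends to $0$ at
infinity, because $e^{-th}\to0$ strongly and $\psi$ is normal. Integration
gives (\ref{E:inverse}). \qed

\begin{lemma}\label{L:fixed}
Let $\vfi$ and $h$ be as in Lemma \ref{L:ratio}. If a coarse-graining
$\alpha:\iM\to\iM_0\subset\iM$ preserves $\vfi$ and $\omega$, then
$\alpha(h)=h$. In particular, $h\in\iM_0$.
\end{lemma}

{\it Proof.} For self-adjoint $a$, (\ref{E:ratio}) gives
\begin{equation}\label{E:square}
\psi\big((a-h)^2\big)=\psi(a^2)-2\omega(a)+\psi(h^2).
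\end{equation}
The right-hand side vanishes at $a=h$. It does not increase when $a$ is
replaced by $\alpha(a)$, by (\ref{E:schwarz}) and the invariance of $\psi$
and $\omega$. So $\psi((\alpha(h)-h)^2)=0$, and $\psi$ is faithful. \qed

{\it Remark.} The operator $h$ is Sakai's linear Radon--Nikodym derivative
(Section 1.24 in \cite{Sakai}), and the passage to the sum $\vfi+\omega$ is
borrowed from von Neumann's proof of the Radon--Nikodym theorem. Up to an
additive constant, (\ref{E:square}) is the quadratic risk
$\vfi(a^2)+\omega((I-a)^2)$. Thus $h$ is Personick's Bayes estimator
\cite{Pers}, given by its usual integral formula, and Lemma \ref{L:fixed}
is an argument of Rao--Blackwell type. In finite dimension, sufficiency
has been characterized through self-adjoint likelihood operators by
Yamagata \cite{Yam} and by van Luijk and Wilming \cite{vLW}. The treatment
of symmetric logarithmic derivatives in \cite{Yam} is the closest to this
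section. Here $h$ is bounded in any dimension, and (\ref{E:inverse})
recovers $\vfi$ from it explicitly. \qed

\section{Factorization}

In this section $\iM_0\subset\iM$ is a von Neumann subalgebra invariant
under $\sigma_t^\omega$, and $\iM_1=\iM_0'\cap\iM$. We begin with the state
$\omega$ alone. The conclusion of the next lemma is known, see \cite{MP}
for matrices and \cite{JP,GJ}. The proof uses eigenoperators of the
modular group, a device familiar from ergodic actions and almost periodic
states \cite{Sto,Con}.

\begin{lemma}\label{L:split}
The algebra $\iM_0$ is atomic. Moreover, in the decomposition
$$
\iH=\bigoplus_n\iH_n^L\otimes\iH_n^R,\qquad
\iM_0=\bigoplus_nB(\iH_n^L)\otimes I
$$
we have $D=\bigoplus_nA_n\otimes R_n$ with positive operators $A_n$ and
$R_n$ such that $\Tr R_n=1$ and $R:=\bigoplus_nI\otimes R_n\in\iM_1$.
\end{lemma}

{\it Proof.} For an eigenvalue $s$ of $D$, let $Q_s$ be the corresponding
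spectral projection. These projections have finite rank and their sum is
$I$. Put
$$
\iN=\{a\in\iM_0:\ aD=Da\}.
$$
Given a nonzero projection $p\in\iN$, choose $s$ with $pQ_s\ne0$. The
kernel of the representation $a\mapsto aQ_s$ of $\iN$ is $\iN(I-c)$ for a
central projection $c$ of $\iN$. Then $\iN c$ is finite dimensional and
$pc\neq0$, so $p$ majorizes a minimal projection of $\iN$. Taking a maximal
orthogonal family of minimal projections $e_j\in\iN$, we therefore have
$$
\sum_je_j=I,\qquad e_j\iN e_j=\bbbc e_j .
$$
Let $w_j=\omega(e_j)>0$. We claim that
\begin{equation}\label{E:claim}
w_j^{-1}Da=w_l^{-1}aD\qquad(a\in e_j\iM_0e_l).
\end{equation}

For such an $a$ and for $\mu>0$, consider the averages
$$
\frac1T\int_0^T\mu^{-\im t}D^{\im t}aD^{-\im t}\,dt .
$$
They have norm at most $\|a\|$, and they lie in $e_j\iM_0e_l$ by
invariance. The block of the integrand between $Q_s$ and $Q_r$ is
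$(s/(\mu r))^{\im t}Q_saQ_r$. Hence, as $T\to\infty$, the averages converge
weakly to an operator $a_\mu\in e_j\iM_0e_l$ whose blocks are $Q_saQ_r$ for
$s=\mu r$ and $0$ otherwise. In particular $Da_\mu=\mu a_\mu D$. It follows
that $a_\mu a_\mu^*$ and $a_\mu^*a_\mu$ commute with $D$, so they are equal
to $\|a_\mu\|^2e_j$ and $\|a_\mu\|^2e_l$, respectively. Now
$$
\|a_\mu\|^2w_j=\Tr Da_\mu a_\mu^*=\mu\Tr a_\mu Da_\mu^*
=\mu\|a_\mu\|^2w_l ,
$$
so $a_\mu=0$ unless $\mu=w_j/w_l$. Every block of $a$ occurs in some
$a_\mu$. Therefore $a=a_{w_j/w_l}$ and (\ref{E:claim}) is proved.

For $j=l$ the claim says that $e_j\iM_0e_j\subset\iN$. So each $e_j$ is
minimal in $\iM_0$ as well, and $\iM_0$ is atomic. Define
$$
R=\sum_jw_j^{-1}De_j .
$$
This is an orthogonal sum of positive operators of trace $1$, hence a
positive contraction in $\iM$. By (\ref{E:claim}) it commutes with every
$e_j\iM_0e_l$, and so with $\iM_0$. Thus $R\in\iM_1$ and
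$R=\bigoplus_nI\otimes R_n$. The $n$-th summand of $\iM_0$ contains some
$e_j$, which is a rank one projection tensored with $I$. This gives
$\Tr R_n=\Tr Re_j=1$. Finally, $D=(\sum_jw_je_j)R$, and the first factor is
a positive element $\bigoplus_nA_n\otimes I$ of $\iM_0$. \qed

Let $p_n$ be the projection onto $\iH_n^L\otimes\iH_n^R$. We express $R$
through the restriction $\omega_1=\omega|_{\iM_1}$. The projections $c_k$
commute with $\iM_0$, so $c_k=\bigoplus_nI\otimes c_{nk}$. Since $\iM$ is
the commutant of these projections,
$$
\iM_1=\bigoplus_{n,k}I\otimes B(c_{nk}\iH_n^R).
$$
Thus $\iM_1$ is atomic, and its minimal central projections are the nonzero
products $p_nc_k$. At a positive element $b=\bigoplus_nI\otimes b_n$ of
$\iM_1$ the canonical trace is $\sum_n\Tr b_n$, while
$\omega(b)=\sum_n\omega(p_n)\Tr R_nb_n$. So the density of $\omega_1$ is
\begin{equation}\label{E:omega1}
D_{\omega_1}=\sum_n\omega(p_n)\,p_nR .
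\end{equation}

Next, let $\rho_n$ be the state of $B(\iH_n^R)$ with density $R_n$, and put
$$
E(a)=\bigoplus_n({\rm id}\otimes\rho_n)(p_nap_n)\otimes I\qquad(a\in\iM).
$$
The formula shows that $E:\iM\to\iM_0$ is normal, unital and completely
positive, and that $E(xay)=xE(a)y$ for $x,y\in\iM_0$. In other words, $E$
is a {\bf conditional expectation}. Let $\vfi$ be a normal state of $\iM$
and let $D_{\vfi,0}=\bigoplus_nX_n\otimes I$ be the density of
$\vfi|_{\iM_0}$. Then
\begin{equation}\label{E:density}
\vfi(E(a))=\sum_n\Tr\,(X_n\otimes R_n)p_nap_n=\Tr D_{\vfi,0}Ra ,
\end{equation}
so $\vfi\circ E$ has the density $D_{\vfi,0}R$. For $\vfi=\omega$ we have
$X_n=A_n$, hence $D=D_{\omega,0}R$ and $\omega\circ E=\omega$.

By a {\bf positive central operator} of $\iM_1$ we mean a sum
$z=\sum_qz_qq$ over the minimal central projections $q$ of $\iM_1$, with
numbers $z_q\ge0$. It may be unbounded, and an equality containing $z$ is
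read on the range of each $q$.

\begin{thm}{\bf \cite{JP}}\label{T:main}
Let $(\iM,\iS)$ be a statistical experiment dominated by a faithful normal
state $\omega$. Suppose that $\omega$ has finite entropy or, more
generally, that $\iM$ is atomic. For a von Neumann subalgebra
$\iM_0\subset\iM$ invariant under $\sigma_t^\omega$, the following
conditions are equivalent.
\begin{enumerate}
\item[(i)] $\iM_0$ is sufficient for $\iS$.
\item[(ii)] $\vfi_\theta\circ E=\vfi_\theta$ for all $\theta$.
\item[(iii)] There is a positive central operator $z$ of
$\iM_1=\iM_0'\cap\iM$ such that
\begin{equation}\label{E:factor}
D_\theta=D_{\theta,0}D_{\omega_1}z\qquad(\theta\in\Theta),
\end{equation}
where $D_\theta$, $D_{\theta,0}$ and $D_{\omega_1}$ denote the densities of
$\vfi_\theta$, $\vfi_\theta|_{\iM_0}$ and $\omega|_{\iM_1}$.
\end{enumerate}
In this case $z=\sum_n\omega(p_n)^{-1}p_n$.
\end{thm}

{\it Proof.} Assume (i) and fix $\theta$. A coarse-graining $\iM\to\iM_0$
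which preserves $\iS$ also preserves $\omega$, by (\ref{E:dom}). According
to Lemma \ref{L:fixed}, the operator $h$ associated with $\vfi_\theta$
belongs to $\iM_0$. Consequently
$$
\omega\big(e^{-th}E(a)e^{-th}\big)=\omega\big(E(e^{-th}ae^{-th})\big)
=\omega\big(e^{-th}ae^{-th}\big).
$$
By (\ref{E:inverse}), $E$ preserves $\vfi_\theta+\omega$, and (ii) follows.
Conversely, (ii) implies (i) since $E$ is a coarse-graining.

Put $z_0=\sum_n\omega(p_n)^{-1}p_n$, so that $R=D_{\omega_1}z_0$ by
(\ref{E:omega1}). In view of (\ref{E:density}), condition (ii) is exactly
(\ref{E:factor}) with $z=z_0$. It remains to see that no other $z$ is
possible. If (\ref{E:factor}) holds, then the convex combination
(\ref{E:dom}) gives $D=D_{\omega,0}D_{\omega_1}z$. We also have
$D=D_{\omega,0}D_{\omega_1}z_0$. On the range of each minimal central
projection of $\iM_1$, the operators $z$ and $z_0$ are scalars and $D$ is
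not zero. Hence $z=z_0$. \qed

{\it Remark.} In \cite{JP} the densities on $\iM_0$ and $\iM_1$ refer to
the restrictions of the trace of $\iM$, which presupposes that these
restrictions are semifinite. Theorem \ref{T:main} covers this normalization
too. Indeed, on each type I summand a faithful normal semifinite trace is a
positive multiple of the canonical one. A change of the traces therefore
multiplies $D_{\theta,0}D_{\omega_1}$ on the range of $p_nc_k$ by a
positive constant independent of $\theta$. These constants are absorbed in
$z$, and the equivalence of (i) and (iii) is unaffected. \qed

{\L}uczak \cite{Luc} pointed out that the original formulation of the
theorem requires corrections. The following example explains our two
conventions, on the traces and on $z$.

\begin{ex}
Let $\iK$ be separable and infinite dimensional, let
$\iM=B(\iK\otimes\iK)$ and $\iM_0=B(\iK)\otimes I$, and let $\omega$ be a
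faithful product state of finite entropy. Then $\iM_0$ is invariant, but
$\Tr$ is infinite on all its nonzero positive elements. No state of $\iM_0$
has a density with respect to the restricted trace.

Let now $\iM=\iM_0=\ell^\infty$, $D=(2^{-n})_{n\ge1}$ and
$\iS=\{\omega\}$. The entropy is finite, $\iM_0$ is sufficient and
$\iM_1=\iM$. Formula (\ref{E:factor}) reads $D=D^2z$, so that
$z=(2^n)_{n\ge1}$ is unbounded. \qed
\end{ex}

Written out on the Hilbert space, the factorization takes the
Koashi--Imoto form \cite{KI}
$$
D_\theta=\bigoplus_n\vfi_\theta(p_n)\,D_n(\theta)\otimes R_n ,
$$
with density operators $D_n(\theta)$ on $\iH_n^L$. Note finally that the
map $\alpha$ entered the proof only through (\ref{E:schwarz}) and the
invariance of the states. By Kadison's inequality \cite{Kad},
(\ref{E:schwarz}) holds for every positive unital map, so the same proof
applies when sufficiency is defined by such maps. Neither this extension
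nor the removal of the entropy condition is claimed to be new, compare
\cite{Luc,JvL} and \cite{GJ}.

\end{document}
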